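\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathbb M}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ce}{\mathcal E}
\newcommand{\co}{\mathcal O}
\newcommand{\cd}{\mathcal D}
\newcommand{\cc}{\mathcal C}
\newcommand{\cs}{\mathcal S}
\newcommand{\ch}{\mathcal H}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Weyl operators for AG-structures]{Weyl Operators for Almost
Quaternionic and Almost Grassmannian Structures}
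\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gover and Slov\'ak identified the invariant operators of almost Grassmannian
structures with the homomorphisms out of a certain module for a parabolic
group. We study these homomorphisms for all types $(p,q)$, with arbitrary
torsion and arbitrary target bundle. Every invariant operator whose degree in
the curvature exceeds $\max(p+q-1,\lfloor pq/2\rfloor)$ is a linear
combination of contractions of twistor derivatives, and this bound is optimal
for every $(p,q)$. A second bound, on the weight, shows that the complete
contractions have finite codimension among all scalar invariants.
\end{abstract}
\maketitle

\section{Introduction}

An almost Grassmannian structure, or \emph{AG-structure}, of type $(p,q)$,
$2\le p\le q$, presents the (complexified) tangent bundle as a product
$\ce_{A'}\otimes\ce^A$ of bundles of ranks $p$ and $q$ with identified
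determinants. Almost quaternionic structures have $p=2$, and four-dimensional
conformal spin structures have $p=q=2$. An AG-structure is equivalent to a
normal Cartan geometry modelled on a Grassmannian $G/P$. Throughout, we put
$$
n=p+q,\qquad N=pq,\qquad t_0=\max(n-1,\lfloor N/2\rfloor).
$$

A \emph{coupled invariant operator} is a natural differential operator which
is polynomial in the jets of the structure, and homogeneous of some degree
$s\ge0$ in the jets of a section $v$ of an irreducible bundle. For $s=0$ it is
an \emph{invariant} of the structure. The main theorem of Gover and Slov\'ak
\cite[Theorem 4.4]{GS} says that these operators correspond to
$P$-homomorphisms $\mathcal J_o\to U$, where $U$ induces the target bundle.
The module $\mathcal J_o$ is spanned by the values, over all structures and
sections, of products of twistor derivatives of $v$ and of the curvature $W$.
It is an implicitly defined submodule of an explicit tensor module, and
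\cite{GS} leaves open whether its homomorphisms can be determined.

The homomorphisms which extend to the whole tensor module are the ones
accessible to classical invariant theory. We call the corresponding operators
\emph{Weyl operators}, and the others \emph{exceptional}. Our results are the
following.
\begin{itemize}
\item Every coupled invariant operator of degree greater than $t_0$ in the
curvature is a Weyl operator, whatever its order, source and target. See
Theorem \ref{main}.
\item For irreducible targets the same holds in all degrees, outside a finite
range of weights. In particular, an invariant with values in $\ce[-w]$ is a
linear combination of complete contractions unless $q<w\le 2n(n-1)/q$. See
Corollary \ref{finite}.
\item For every $(p,q)$ there is an exceptional invariant of degree exactly
$t_0$, so the first statement is optimal. See Theorem \ref{sharp}.
\end{itemize}

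Questions of this kind go back to Fefferman \cite{F}. The closest earlier
results, and the models for our statements, are those of Gover on projective
geometry \cite{G1,G2} and of Bailey, Eastwood and Graham on conformal and CR
geometry \cite{BEG}; see also \cite{BG,G3}. These papers concern scalar-valued
invariants. The distinction between Weyl and exceptional invariants, and the
reduction to a linearised problem, come from that literature. For
AG-structures, work since \cite{GS} has dealt with linear and bilinear
operators, for example \cite{Kr,N1,N2,SS}.

Our method differs from that of \cite{BEG,G1}. A linearised invariant is an
equivariant section over the space of injective $n\times p$ matrices, and it
comes from a Weyl operator if it extends over all matrices. The obstruction is
a local cohomology class on a determinantal variety. Each curvature factor
shifts the relevant cohomology downwards, until the obstruction group vanishes.

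Section 2 fixes notation and linearises the problem. Section 3 constructs
complexes on matrix space, and Section 4 proves the main theorem. The
exceptional invariants are in Section 5, and Section 6 contains some
consequences. An appendix treats the normalisation of Cartan connections.

\section{Preliminaries}

By \cite[Theorem 4.4]{GS}, a coupled invariant operator is a polynomial in the
components of twistor derivatives of $W$ and $v$. Invariance, and identities
between such operators, are algebraic conditions on jets, and real jets are
Zariski dense in complex ones. We therefore treat all real forms at once by
working with holomorphic structures. All modules are complex and algebraic; in
particular, density weights are integers.

\smallskip\noindent{\bf Modules.}
Let $\T=\C^n$, let $E\subset\T$ have dimension $p$, and put $F=\T/E$. Let
$G=\SL(\T)$, with Lie algebra $\g=\g_{-1}\oplus\g_0\oplus\g_1$. Write $P$ and
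$\hat P$ for the stabilisers of $E$ in $G$ and in $\GL(\T)$. The modules $\T$,
$E$, $F$, $\det E$ induce the bundles $\ce^\alpha$, $\ce^{A'}$, $\ce^A$,
$\ce[-1]$. We write $X$ for the inclusion $\ce^{A'}\to\ce^\alpha$ and $Y$ for
the projection $\ce^\alpha\to\ce^A$. Set
$$
\M=\Hom(E,\T),\qquad \co=\C[\M],\qquad H=\GL(E),\qquad
\Gamma=\GL(\T)\times H,
$$
and let $\h$ be the Lie algebra of $H$. Let $Z_a\subset\M$ be the variety of
maps with kernel of dimension at least $a$. Put $Z=Z_1$ and
$\M^\circ=\M\setminus Z$. Then $\M^\circ=\Gamma/\hat P$, with the inclusion
$X_0$ as base point, and $\M^\circ/H=G/P$, with base point $o$.

A \emph{twistor module} is a finite dimensional $\Gamma$-module, viewed as a
$\hat P$-module. Its elements carry only twistor and primed indices. We use
two facts.
\begin{enumerate}
\item[(T1)] A $\hat P$-homomorphism $B\to B'$ of twistor modules is the value
at $X_0$ of a $\Gamma$-equivariant polynomial map $\M\to\Hom(B,B')$, because
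$Z$ has codimension $q+1\ge2$. By Weyl's first fundamental theorem \cite{We},
it is therefore a linear combination of contractions with $X$, Kronecker
deltas, and the volume forms of $\T$, $E$ and their duals.
\item[(T2)] Every finite dimensional $\hat P$-module is a quotient of a
twistor module, because homogeneous bundles on the quasi-affine variety
$\M^\circ$ are globally generated.
\end{enumerate}

We fix an irreducible source module $V$, an integer $s\ge0$, and a finite
dimensional target module $U$. In terms of Schur functors, write
$V=S_\alpha E\otimes S_\beta F^*$ with $\beta_q=0$. This makes $V$ a
$\hat P$-module. An operator takes values in the summand of $U$ on which the
centre of $G$ acts as on $S^sV$. We replace $U$ by that summand and let all
scalar matrices act on it as on $S^sV$. The $P$-homomorphisms below are then
$\hat P$-homomorphisms. If $U$ is irreducible, there are unique non-increasing
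integer sequences $\delta,\gamma$ with
$$
U=S_\delta E\otimes S_\gamma F^*,\qquad
|\delta|-|\gamma|=s(|\alpha|-|\beta|).
$$
We call $u=\delta_p$ the \emph{level} of $U$. The level of $U[-w]$, where
defined, is an affine function of $w$ with slope $q/n$. For $s=0$ the level of
$\ce[-w]$ is $wq/n$.

\smallskip\noindent{\bf Twistor derivatives.}
For a Cartan geometry of type $(G,P)$, let $\tilde M$ be the frame bundle of
$\ce^{A'}$. Let $(\mathcal T,\nabla)$ be the pullback to $\tilde M$ of
$\ce^\alpha$ with its twistor connection. Then $X$ is a section of
$\Hom(E,\mathcal T)$, and $\nabla X:T\tilde M\to\Hom(E,\mathcal T)$ is an
isomorphism. It turns $\nabla$ into an invariant operator $D^{A'}_\alpha$, from
the bundle induced by any twistor module $B$ to the bundle induced by
$\M^*\otimes B$. The twistor-D operator of \cite{GS} is
$X^\rho_{A'}D^{A'}_\alpha$; we find it convenient to leave primed indices in
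place. On the flat model, $\tilde M=\M^\circ$ and
$D^{A'}_\alpha=\partial/\partial X^\alpha_{A'}$.

Injecting lower unprimed indices by $Y$, we regard $W$ and $v$ as taking values
in
$$
B_W=\Lambda^2\M^*\otimes\g,\qquad B_V=S_\alpha E\otimes S_\beta\T^*.
$$

\begin{definition}
A \emph{Weyl operator} is a finite sum of operators
\begin{equation}\label{weyl}
\phi(D^{k_1}W\otimes\dots\otimes D^{k_r}W\otimes
D^{l_1}v\otimes\dots\otimes D^{l_s}v),
\end{equation}
where $\phi$ is a $P$-homomorphism to $U$ defined on the whole twistor module
$(\M^*)^{\otimes(\sum k_i+\sum l_i)}\otimes B_W^{\otimes r}\otimes
B_V^{\otimes s}$.
\end{definition}

\smallskip\noindent{\bf Leading terms.}
A small $\g$-valued one-form $A$ near $o\in G/P$ gives a Cartan connection
$\omega_A=g^{-1}dg+g^{-1}Ag$, with twistor connection $d+A$. Appendix A
constructs a natural procedure which makes any Cartan connection normal and
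fixes the normal ones. It sends $\omega_A$ to $\omega_{\nu(A)}$, where
\begin{equation}\label{nu}
\nu(\ep A)=\ep\,\nu_1A+O(\ep^2),\qquad \nu_1A=A+\Phi(dA).
\end{equation}
Here $\Phi$ is a $G$-invariant linear differential operator. With
$\partial^*$ the Kostant codifferential, we have $\partial^*d\nu_1A=0$ always,
and $\nu_1A=A$ if $\partial^*dA=0$.

For a coupled invariant operator $I$, let $I(A,v)\in U$ be its value at
$e\in G$ for the connection $\omega_{\nu(A)}$ and the section $v$. Expand
$$
I(\ep A,v)=\sum_t\ep^tI_t(A,v).
$$
The \emph{degree} of $I$ is the least $t$ with $I_t\ne0$, and this $I_t$ is the
\emph{leading term}. If every term in a formula for $I$ has at least $t$
factors $D^kW$, then the degree is at least $t$.

Let $\cc$ be the $P$-module of infinite jets at $o$ of closed $\g$-valued
two-forms, and $\cs$ that of sections of $G\times_PV$. Linear maps on jet
spaces are always required to depend on a finite jet.

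\begin{lemma}\label{lead}
A non-zero operator $I$ has a finite degree $t$. There is
$\sigma\in\Hom_P(S^t\cc\otimes S^s\cs,U)$ such that
$$
I_t(A,v)=\sigma(dA,v)=\sigma(d\nu_1A,v).
$$
The space $\bigoplus_t\Hom_P(S^t\cc\otimes S^s\cs,U[w])$ is finite dimensional
for each $w$, and zero for large $w$.
\end{lemma}

\begin{proof}
Any Cartan geometry with a marked point in its Cartan bundle is locally
isomorphic to some $(\omega_A,e)$ with $A(o)=0$. For such $A$ the function
$\ep\mapsto I(\ep A,v)$ is entire. So $I=0$ if all the $I_t$ vanish.

Let $f$ be a $\g$-valued function with $f(o)=0$. The bundle automorphism
$g\mapsto\exp(\ep f(gP))g$ fixes $e$ and pulls $(\ep A,v)$ back to
$(\ep(A+df)+O(\ep^2),\,v+O(\ep))$. The terms of $I$ below degree $t$ vanish,
so $I_t(A+df,v)=I_t(A,v)$. The Poincar\'e lemma now gives $\sigma$. In the same
way, $I(A,v)=I(\nu(A),v)$ gives $I_t(A,v)=I_t(\nu_1A,v)$.

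The grading element of $\g$ has finite dimensional eigenspaces on $\cc$ and
$\cs$. Its eigenvalues are at least $1$ on $\cc$ and bounded below on $\cs$.
This gives the last assertion.
\end{proof}

\section{Complexes on matrix space}

A \emph{model} is a $\Gamma$-equivariant complex $\cdots\to Q_1\to Q_0$ of free
$\co$-modules, each of the form $\co\otimes B$ for a possibly infinite
dimensional $\Gamma$-module $B$ of \emph{generators}. It \emph{resolves} a
$\hat P$-module if its fibre at $X_0$ is a resolution of that module. By
homogeneity it then resolves the associated bundle on $\M^\circ$. We need
models whose behaviour along $Z$ is under control.

\smallskip\noindent{\bf The basic complex.}
For a twistor module $B$, the Lie algebra cochain complex
$C^\bullet(\h,\co\otimes B)$ is a complex of differential operators on $\M$.
The differential operators from its terms to $\co$ form a model $\cd(B)$, with
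$$
\cd(B)_k=\co\otimes S\M\otimes\Lambda^k\h\otimes B^*.
$$
Its fibre at $X_0$ is dual to the same cochain complex with formal power
series coefficients. By the formal Poincar\'e lemma along the $H$-orbits,
$\cd(B)$ resolves the dual of the module of jets of sections of $G\times_PB$.

The restriction of $\cd(B)$ to a subvariety $\Sigma\subset\M$ is the standard
complex for $H_*(\h,\cd_\Sigma\otimes B^*)$. Here
$\cd_\Sigma=\C[\Sigma]\otimes S\M$ consists of differential operators followed
by restriction to $\Sigma$, and $\xi\in\h$ acts by $m\mapsto-m\circ\xi$.

For a subspace $K\subset E$, put $\M_K=\{X:XK=0\}$. We embed $\GL(K)$ in $H$ by
choosing a complement, and write $1_K\in\h$ for the projection onto $K$.

\begin{lemma}\label{basic}
Let $\dim K=a\ge1$.
\begin{enumerate}
\item[(a)] If $1_E$ acts on $B$ by a positive scalar, then
$H_0(\cd(B)|_{\M_K})=0$.
\item[(b)] If, in addition, $B$ is a polynomial representation of $H$ and
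$a\ge2$, then $H_1(\cd(B)|_{\M_K})=0$.
\item[(c)] For every $B$ and $y\in\M_K$, the group $\GL(K)$ acts trivially on
the homology of the fibre $\cd(B)|_y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vector fields of the subalgebra $\fq=\Hom(E,K)\subset\h$ vanish on $\M_K$.
So for $\Sigma\subset\M_K$, the algebra $\fq$ acts on
$\cd_\Sigma=\C[\Sigma]\otimes S(E^*\otimes\T)$ through its natural action on
$E^*$. A Lie algebra acts trivially on its own homology, which proves (c).

For (a), a non-zero coinvariant would give a non-zero $\h$-map
$\cd_{\M_K}\to B$. The trace of $1_K$ on the image is $a/p$ times that of
$1_E$, and so is positive. But $1_K$ is diagonalisable on $\cd_{\M_K}$ with
non-positive eigenvalues, a contradiction.

For (b), use the Hochschild--Serre spectral sequence of the subalgebra $\fq$.
Its first page is
$H_*(\fq,\Lambda^\bullet(\h/\fq)\otimes\cd_{\M_K}\otimes B^*)$. As a
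$\fq$-module, $\h/\fq$ is a sum of copies of $E^*$. The coefficients are thus
sums of modules $S_\lambda E^*$ with $\lambda$ a non-zero partition. It
suffices to show that $H^i(\fq,S_\lambda E)=0$ for $i=0,1$.

Write $\fq=\mathfrak{gl}(K)\ltimes\mathfrak n$ with
$\mathfrak n=\Hom(E/K,K)$. By Kostant's theorem \cite{Ko},
$H^0(\mathfrak n,S_\lambda E)$ has $\GL(K)$-type $(\lambda_1,\dots,\lambda_a)$.
The group $H^1(\mathfrak n,S_\lambda E)$ is zero if $a=p$, and otherwise has
type $(\lambda_1,\dots,\lambda_{a-1},\lambda_{a+1}-1)$. Since $a\ge2$, both
types begin with $\lambda_1>0$. Neither group has $\GL(K)$-invariants, and (b)
follows.
\end{proof}

\smallskip\noindent{\bf Curvature, sections and targets.}

\begin{lemma}\label{models}
There are models $Q_W$, $Q_V$, $Q_U$ resolving $\cc^*$, $\cs^*$, $U$, with the
following properties.
\begin{enumerate}
\item[(a)] The generators of $Q_W$ and $Q_V$ in degree zero are
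$S\M\otimes B_W^*$ and $S\M\otimes B_V^*$. The augmentations are dual to
pulling back to $\M^\circ$ and taking Taylor series at $X_0$.
\item[(b)] If $\dim K=a$, then $H_i(Q_W|_{\M_K})=0$ for $i<\min(a,2)$.
\item[(c)] For $y\in\M_K$, the group $\GL(K)$ acts trivially on the homology of
$Q_W|_y$ and $Q_V|_y$. As $\GL(\T)$-modules, the generators of $Q_V$ are
polynomial, and those of $Q_W$ are polynomial tensored with $\g^*$.
\item[(d)] If $U$ is irreducible, the generators of $Q_U$ are polynomial
representations of $\Gamma$ tensored with
$S_{\delta+\gamma_1}E\otimes(\det\T)^{-\gamma_1}$. If $\dim U=1$, then
$Q_U=\co\otimes U$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $Q_W$ we use the BRST form of the Weil complex \cite{Ka}. Let $\mathcal W$
be the free graded commutative algebra on the entries of $X\in\M$, of a matrix
$\theta\in\h$, and of $dX$, $d\theta$, in degrees $0,1,1,2$. It has
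anticommuting differentials $d$ and $d'$, with $d'X=X\theta$ and
$d'\theta=-\theta^2$. Let $\mathcal W^{\ge2}$ be spanned by the monomials with
at least two factors $dX$ or $d\theta$, and give it the differential $d+d'$.
Define $(Q_W)_k$ to be the module of differential operators from the degree
$k+2$ part of $\mathcal W^{\ge2}\otimes\g$ to $\co$.

Near $X_0$ write $X=\binom{1}{x}g$, with $g\in H$ and $x$ the affine
coordinates on $G/P$. We may take $x$, $g$, $\eta=g\theta$ and their
$d$-differentials as generators. Then $d'x=0$, $d'g=\eta$ and $d'(dg)=-d\eta$.
So, formally at $X_0$, the $d'$-cohomology consists of the forms in $x$. Hence
$\mathcal W^{\ge2}$ has the formal cohomology of
$\Omega^2\to\Omega^3\to\cdots$ on $G/P$, and $Q_W$ resolves $\cc^*$.

Let $i$ and $j$ count the factors $dX$ and $d\theta$. Filter first by $i+j$ and
then by $j$. Only the Lie algebra differential survives on the graded pieces.
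Thus $Q_W$ has a filtration, finite and split in each degree, with pieces
$$
\cd(\Lambda^i\M^*\otimes S^j\h^*\otimes\g),\qquad i+j\ge2,
$$
starting in degree $i+2j-2$. Only $(i,j)=(2,0)$ starts in degree $0$, and only
$(3,0)$ and $(1,1)$ start in degree $1$. Since $\M^*=E\otimes\T^*$, the claims
about $Q_W$ follow from Lemma \ref{basic}.

For $Q_V$, apply the Young symmetriser of $\beta$ to a tensor power of the
two-term complex $\T^*\to E^*$ given by $X$, and tensor with $S_\alpha E$. We
obtain a complex $B_V=B^0\to B^1\to\cdots$ of twistor modules, with maps
polynomial in $X$, which is a right resolution of $V$ at $X_0$. The total
complex of $\cd(B^\bullet)$ has the required properties.

A model $Q_U$ exists by (T1) and (T2). If $U$ is irreducible, then
$$
U=S_\lambda F\otimes S_{\delta+\gamma_1}E\otimes(\det\T)^{-\gamma_1},
\qquad\lambda_i=\gamma_1-\gamma_{q+1-i}.
$$
In this case we resolve $S_\lambda F$ by applying the Young symmetriser of
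$\lambda$ to a tensor power of $X:E\to\T$.
\end{proof}

We write $B_U$ for the generators of $Q_U$ in degree zero. For irreducible $U$,
the surjection $B_U\to U$ is contraction with copies of $Y$.

\section{Invariant theory}

\noindent{\bf A vanishing theorem.}
Fix $t\ge0$ and consider the model
$$
Q=Q_W^{\otimes t}\otimes Q_V^{\otimes s}\otimes Q_U,
$$
with tensor products over $\co$. It resolves
$L=(\cc^*)^{\otimes t}\otimes(\cs^*)^{\otimes s}\otimes U$. Placing $Q_i$ in
cohomological degree $-i$, we form the local hypercohomology $H_Z^*(Q)$.

\begin{proposition}\label{vanish}
Suppose that $H^k_Z(Q)^\Gamma\ne0$ for some $k\ge1$. Then $t\le t_0$. If $U$ is
irreducible, its level satisfies $u\le n-1+\min(t,n-1)$. If $U$ induces
$\ce[-w]$, then $w>q$.
\end{proposition}

Step 2 of the proof uses Kempf's collapsing \cite{Ke}. Step 3 follows the way
weights on unstable strata are used by Teleman \cite{T}. The modules
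$H^i_Z(\co)$ are known completely \cite{RWW}, but we need only their supports.

\begin{proof}
\emph{Step 1: supports.} Put $\ch^i=H^i_Z(\co)$. This is zero for $i\le1$, and
equals $H^{i-1}(\M^\circ,\co)$ for $i\ge2$. Consider the affine open set where
a given minor of size $p-b$ is non-zero. Its intersection with $\M^\circ$ is
the product of an affine variety and the variety of injective
$(q+b)\times b$ matrices. The latter is affine over a Grassmannian of dimension
$bq$. Hence $\ch^i$ vanishes off $Z_{b+1}$ if $i-1>bq$.

The terms of $Q$ are free, so $H^k_Z(Q)$ has a finite equivariant filtration by
subquotients of the groups $H_{i-k}(\ch^i\otimes Q)$. We fix $i$ with
\begin{equation}\label{nonzero}
H_{i-k}(\ch^i\otimes Q)^\Gamma\ne0,
\end{equation}
and put $a=\lceil(i-1)/q\rceil$. Then $1\le a\le p$, the module $\ch^i$ is
supported on $Z_a$, and $i-k\le aq$.

\emph{Step 2: the degree.} Let $\tilde Z_a=\{(K,X):\dim K=a,\ XK=0\}$. This is
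an $H$-homogeneous vector bundle with fibres $\M_K$ over a Grassmannian of
dimension $a(p-a)$. By Lemma \ref{models}(b), $Q|_{\M_K}$ has no homology below
degree $t\min(a,2)$. By equivariance, the same holds for the pullback of $Q$ to
$\tilde Z_a$.

The Cauchy formula and the Borel--Weil--Bott theorem show that the structure
sheaf of $\tilde Z_a$ has no higher cohomology, and that its sections are
$$
\bigoplus_{\lambda_{p-a+1}=0}S_\lambda E\otimes S_\lambda\T^*=\C[Z_a].
$$
So the hypercohomology of the pullback of $Q$ is the homology of $Q|_{Z_a}$.
Quasi-coherent sheaves on $\tilde Z_a$ have no cohomology above degree
$a(p-a)$. Therefore $Q|_{Z_a}$ has no homology below degree
$t\min(a,2)-a(p-a)$.

Being free and bounded below, $Q|_{Z_a}$ is split exact in that range. It stays
exact there after tensoring with any $\C[Z_a]$-module. By extensions and direct
limits, $\ch^i\otimes Q$ is exact in the same range. Now \eqref{nonzero} and
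$i-k\le aq$ give
\begin{equation}\label{degree}
t\min(a,2)\le a(n-a).
\end{equation}
If $a=1$ then $t\le n-1$. If $a\ge2$ then $2t\le p(n-p)=N$, since
$a\le p\le n/2$. In both cases $t\le t_0$ and $t/a\le n-a$.

\emph{Step 3: the weight.} Let $U$ be irreducible. Filter the complex
$\ch^i\otimes Q$ by supports in the closed sets $Z_b$. By \eqref{nonzero},
there is an orbit $O=Z_b\setminus Z_{b+1}$, with $b\ge a$, along which its local
cohomology has a non-zero $\Gamma$-invariant.

Choose $y\in O$, with kernel $K$, image $R$ and cokernel $C$, of dimensions
$b$, $p-b$ and $q+b$. The normal bundle $\mathcal N$ of $O$ has fibre
$K^*\otimes C$. The stabiliser $\Gamma_y$ has Levi factor
$\GL(K)\times\GL(R)\times\GL(C)$, and its nilradical $\mathfrak u$ satisfies
$\mathfrak u^*=(R\otimes K^*)\oplus(C\otimes R^*)$.

Since $O$ is smooth, local cohomology along $O$ has an exhaustive filtration by
the order of the pole. Up to a shift, the pieces are the hypercohomology on $O$
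of the derived restriction, twisted by $S^m\mathcal N\otimes\det\mathcal N$.
The $\Gamma$-invariants in the cohomology of a homogeneous bundle on $O$ are
the $\Gamma_y$-cohomology of its fibre. That cohomology is computed by the
Levi-invariant cochains of $\mathfrak u$. Consequently, for some partition
$\mu$ with at most $b$ parts, there is a non-zero Levi invariant in
$S_\mu K^*\otimes S_\mu C\otimes\Pi$, where
\begin{align*}
\Pi={}&(\det K)^{-(q+b)}\otimes(\det C)^b\otimes\Lambda\mathfrak u^*
\otimes\Tor^\co_*(\ch^i,\C_y)\\
&\otimes H_*(Q_W|_y)^{\otimes t}\otimes H_*(Q_V|_y)^{\otimes s}\otimes Q_U|_y .
\end{align*}

The connected group $\Gamma_y$ acts trivially on the Tor factor. Indeed,
$\ch^i$ is a module over the Weyl algebra, and the Lie algebra of $\Gamma$ acts
on it through vector fields. In coordinates $z$ centred at $y$, the Tor groups
are computed by the Koszul differential $\sum z_l\iota_l$. A vector field
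$\sum c_{lm}z_l\partial_m$ acts on that complex with null-homotopy
$\sum c_{lm}\,dz_l\wedge\partial_m$.

Now compare weights, using Lemma \ref{models}(c),(d). The eigenvalues of $1_K$
on $\Pi$ are at least $-b(q+b)-b(p-b)+b(u+\gamma_1)$. Thus
$$
|\mu|\ge b(u+\gamma_1-n).
$$
On the other hand, $S_\mu C^*$ occurs in $\Pi$, so
$(-\mu_1,\dots,-\mu_b,0,\dots,0)$ is a $\GL(C)$-weight of $\Pi$. Apart from
$(\det C)^{b-\gamma_1}$ and $t$ copies of $\g^*$, all factors of $\Pi$ are
polynomial in $C$. Summing the first $b$ entries gives
$$
-|\mu|\ge b(b-\gamma_1)-t.
$$
These two inequalities yield $u\le n-b+t/b\le n-a+t/a$. By Step 2, this is at
most $n-1+\min(t,n-1)$.

Finally, if $U$ induces $\ce[-w]$, the eigenvalues of $1_K$ on $\Pi$ are at most
$b(w-q-b)$. One of them is $|\mu|\ge0$, so $w>q$.
\end{proof}

\smallskip\noindent{\bf The main theorem.}

\begin{theorem}\label{main}
Let $I$ be a coupled invariant operator on AG-structures of type $(p,q)$, with
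target induced by $U$, and let $t$ be its degree in the curvature. Assume one
of the following:
\begin{enumerate}
\item[(i)] $t>\max(p+q-1,\lfloor pq/2\rfloor)$;
\item[(ii)] $U$ is irreducible of level greater than $2(p+q-1)$;
\item[(iii)] $U$ induces $\ce[-w]$ with $w\le q$.
\end{enumerate}
Then $I$ is a Weyl operator. More precisely, it is the image under $B_U\to U$
of a linear combination of contractions of the tensors $D^kW$, $D^lv$, $X$,
Kronecker deltas and volume forms, each with at least $t$ factors $D^kW$.
\end{theorem}

\begin{proof}
By Lemma \ref{lead}, the leading term of $I$ is given by an element $\sigma$ of
$L^{\hat P}=H^0(\M^\circ,Q)^\Gamma$. The sequence
$$
H_0(Q)^\Gamma\longrightarrow H^0(\M^\circ,Q)^\Gamma\longrightarrow
H^1_Z(Q)^\Gamma
$$
is exact, because $\Gamma$ is reductive. Its last term is zero by Proposition
\ref{vanish}. So $\sigma$ lifts to an invariant element of $Q_0$.

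By Lemma \ref{models}(a), the value of this lift at $X_0$ is a finite sum of
$\hat P$-homomorphisms
$$
\bigotimes_{i=1}^t(S^{k_i}\M^*\otimes B_W)\otimes
\bigotimes_{i=1}^s(S^{l_i}\M^*\otimes B_V)\longrightarrow B_U .
$$
By (T1), these are contractions of the stated kind. Apply them to the
symmetrised derivatives $D^{k_i}W$ and $D^{l_i}v$, and project to $U$. This
defines a Weyl operator $I'$.

For the connection $\omega_{\nu(\ep A)}$ we have
$D^kW=\ep\,\partial^k(d\nu_1A)+O(\ep^2)$ and $D^lv=\partial^lv+O(\ep)$, where
$\partial$ is differentiation on $\M$. Hence $I'$ has degree at least $t$, and
$$
I'_t(A,v)=\sigma(d\nu_1A,v)=I_t(A,v).
$$
So $I-I'$ is zero or has degree greater than $t$. In the second case it again
satisfies the hypothesis, and we repeat the argument. By Lemma \ref{lead} the
possible degrees are bounded, so the process stops.
\end{proof}

\begin{corollary}\label{finite}
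Fix $V$, $s$ and an irreducible $U$. In the space of coupled invariant operators
with targets $U[w]$, summed over all $w\in\mathbb Z$, the Weyl operators have
finite codimension. An invariant of the structure with values in $\ce[-w]$ is a
linear combination of complete contractions unless
$$
q<w\le 2n(n-1)/q\qquad\text{and its degree is at most }t_0 .
$$
\end{corollary}

\begin{proof}
Condition (ii) holds for $U[w]$ when $w$ is sufficiently negative. By Lemma
\ref{lead}, the remaining weights contribute a finite dimensional space. The
second statement follows because $\ce[-w]$ has level $wq/n$.
\end{proof}

For example, a scalar conformal invariant in dimension four is a combination of
complete twistor contractions if its degree is at least $4$, or if $w>12$. For
almost quaternionic structures in dimension at least $12$ we have $p=2$ and
$q\ge6$. Since $2w/n=w-u$ is an integer, exceptional scalar invariants can then
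occur only for $w=n$, $3n/2$ and $2n$.

\section{Exceptional invariants}

\begin{theorem}\label{sharp}
\begin{enumerate}
\item[(a)] For $2\le t\le N/2$, the $2t$-form $\tr(W^{\wedge t})$ has degree $t$
and is exceptional.
\item[(b)] For $q+1\le t\le n-1$, there are exceptional invariants of degree
$t$.
\end{enumerate}
In particular, the bound in Theorem \ref{main}(i) is optimal for every $(p,q)$.
\end{theorem}

A Weyl formula could contain terms with fewer than $t$ curvature factors, whose
leading parts cancel. The next lemma gives a test which allows for this. By an
\emph{ambient form} we mean a $\g$-valued one-form near $X_0\in\M$, not
necessarily pulled back from $G/P$.

\begin{lemma}\label{ambient}
Let $I$ be a Weyl operator with $s=0$. Then each $I_t$ extends to a
$\hat P$-equivariant homogeneous polynomial on the finite jets at $X_0$ of
ambient forms.
\end{lemma}

\begin{proof}
For any small ambient form $A$, the connection $\nabla=d+A$ makes $\nabla X$ an
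isomorphism. So $D$ and the tensors $D^kW$ are defined. The map $\nu$ also
extends equivariantly to ambient forms; see Appendix A. Since the homomorphisms
in \eqref{weyl} are defined on whole twistor modules, we may evaluate them on
the connection $d+\nu(\ep A)$. Take the coefficient of $\ep^t$.
\end{proof}

\smallskip\noindent{\bf Characteristic forms.}

\begin{proof}[Proof of Theorem \ref{sharp}(a)]
Here $I_t(A)=\tr((d\nu_1A)^{\wedge t})$. Let $J$ be the bundle on $G/P$ of jets,
of high finite order, of $\g$-valued one-forms. Let $\tilde J\supset J$ be the
homogeneous bundle of jets of ambient forms. Polarisation of $I_t$ gives a
bundle map $m:J^{\otimes t}\to\Omega^{2t}$. If $I$ is a Weyl operator, then $m$
factors through $\tilde J^{\otimes t}$, by Lemma \ref{ambient}. Both claims
follow if we find $z\in H^2(G/P,J)$ which vanishes in $H^2(G/P,\tilde J)$ and
has $m(z^{\cup t})\ne0$.

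Cover $G/P$ by the sets where the Pl\"ucker coordinates $\Delta_i$ are non-zero.
Let $\ell_i(X)$ be the jet at $X$ of the function
$X'\mapsto\log(\Delta_i(X')/\Delta_i(X))$. It is $H$-invariant, so it defines a
local section over $G/P$ of the bundle of jets of functions on $\M$. The
differences $\ell_{ij}=\ell_j-\ell_i$ are jets of functions on $G/P$. They form
a \v Cech cocycle which becomes a coboundary among jets on $\M$. Choose
$\xi\in\g$ with $\tr\xi^t\ne0$, and let $z$ be the class of
$\ell_{ij}\,d\ell_{jk}\otimes\xi$, where $d$ acts on jets. Then $z$ vanishes in
$H^2(G/P,\tilde J)$.

The forms $c_{ij}=d\log(\Delta_j/\Delta_i)$ represent the hyperplane class
$c\in H^1(\Omega^1)$, and $d\ell_{ij}$ is the jet of $c_{ij}$. So the exterior
derivative of our cocycle is the jet of $\psi=c_{ij}\wedge c_{jk}\otimes\xi$.
By \eqref{nu}, the bundle map $d\nu_1:J\to\Omega^2\otimes\g$ sends $z$ to the
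class of $\psi+d\Phi(\psi)$. As $H^2(G/P,\Omega^1)=0$, the cocycle $\Phi(\psi)$
is a coboundary, and the class is $c^2\otimes\xi$. Therefore
$m(z^{\cup t})=\pm\tr(\xi^t)\,c^{2t}$, which is non-zero for $2t\le N$.
\end{proof}

\smallskip\noindent{\bf Transvectants.}
The second family is a curved version of Cayley's $\Omega$-process.

\begin{proof}[Proof of Theorem \ref{sharp}(b)]
Choose a basis $e_{1'},\dots,e_{p'}$ of $E$, and extend it by $e_1,\dots,e_q$ to
a basis of $\T$. Fix an even integer $j>t(p+2)$.

\emph{Construction.} On $\tilde M$ consider the component
$f=W^{1'2'}_{(\alpha\beta)}$, which is skew in $1',2'$. Take $q+1$ copies of
$(D^{1'})^jf$. For each $r\le j$, skew over the $r$th derivative indices of all
the copies.

For $B'\ne1'$, the vertical derivative $X^\alpha_{B'}D^{1'}_\alpha$ replaces
upper indices $B'$ by $1'$, up to sign. So it kills every $(D^{1'})^rf$. Also
$D^{1'}X_{B'}=0$. Hence every derivative index is annihilated by
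$X_{2'},\dots,X_{p'}$. Each of the $j$ skew groups of indices therefore lies in
the line spanned by $h(X_{2'},\dots,X_{p'},\,\cdot\,)$, where $h$ is the twistor
volume form.

Divide by these $j$ factors. The quotient is regular along the fibres of
$\tilde M$, and transforms by a character under a Borel subgroup of $H$. By the
Borel--Weil theorem, it is the extreme component of an invariant $\Theta$ with
values in
$$
S_\lambda E\otimes(\det\T)^{-j}\otimes(S^2\T^*\otimes\g)^{\otimes(q+1)}
$$
for some $\lambda$. Put $I=\Theta\otimes W^{\otimes(t-q-1)}$. Its degree is at
least $t$. Its target $U$ is a twistor module, and all entries of the
$\GL(\T)$-weights of $U$ are at most $t-j$.

\emph{A test field.} Use the affine coordinates $x^i_{A'}$ on $G/P$, and put
$y^i=e^i-x^i_{A'}e^{A'}$. With $i$ taken modulo $q$, set
$\xi_i=e_{i+1}\otimes y^i$ if $p=2$, and $\xi_i=e_{i+1}\otimes e^{3'}$ if
$p\ge3$. Let
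$$
\psi=\sum_{i=1}^q\bigl(1+(x^i_{1'})^j\bigr)\,
dx^i_{1'}\wedge dx^i_{2'}\otimes\xi_i .
$$
The $i$th summand is a closed polynomial form in the variables
$x^i_{1'},\dots,x^i_{p'}$. It has a polynomial primitive in the same variables.
Let $A$ be the sum of these primitives. The covector $dx^i_{B'}$ corresponds to
$(e_{B'}+x^l_{B'}e_l)\otimes y^i\in\g$, which commutes with $\xi_i$ for
$B'=1',2'$. So $\partial^*\psi=0$, and $d\nu_1A=\psi$.

The derivatives $D^{1'}$ are tangent to the slice
$X_{1'}=z_0e_{1'}+\sum z_ie_i$, $X_{B'}=e_{B'}$ for $B'\ne1'$, in the $q+1$
directions we need. On this slice, the linearisation of $f$ has the components
$$
f_i=z_0^{-1}+z_i^jz_0^{-j-1},\qquad i=1,\dots,q.
$$
Let $\Omega$ be the determinant of the partial derivatives in $q+1$ copies of
$(z_0,\dots,z_q)$. Up to a non-zero constant, one component of
$\Theta_{q+1}(A)$ is
$$
\Omega^j(f_1\otimes f_1\otimes f_2\otimes\dots\otimes f_q)
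\big|_{(1,0,\dots,0)}=2\,(j!)^{q+1}.
$$
To obtain this value, note that on these functions $\Omega$ reduces to
$(\partial_0\otimes\partial_1-\partial_1\otimes\partial_0)\otimes\partial_2
\otimes\dots\otimes\partial_q$. Since also $\psi(o)\ne0$, we have $I_t(A)\ne0$.

\emph{No Weyl formula exists.} Let $X^{A'}$ and $X^i$ be the rows of $X$, and
let $\Delta=\det(X^{A'})$. Consider a monomial
$\chi=\prod_{A'}(x^i_{A'})^{k_{A'}}$ of degree $k$. Near $X_0$, the function
$\chi/\Delta$ is a constant multiple of
$$
\oint\frac{(X^i\tau)^k\,d\tau}{\prod_{A'}(X^{A'}\tau)^{k_{A'}+1}},
$$
where $\tau$ runs over the unit torus in $E$. The integrand is a function of
$X\tau$. So all derivatives of $\chi/\Delta$ on $\M$ are totally symmetric in
their twistor indices.

We have $dx^i=(dX^i-x^i_{A'}dX^{A'})\,g^{-1}$ with $g=(X^{A'})$. Thus the
coefficients of the pullback of $A$ are sums of functions $\chi/\Delta$
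multiplied by polynomials of degree $p-1$. By the Leibniz rule, any finite jet
of $A$ at $X_0$ lies in a $\Gamma$-submodule $B$ of the ambient jets whose
$\GL(\T)$-constituents occur in the modules
$$
S^m\T^*\otimes(\T^*)^{\otimes l}\otimes\T,\qquad m\ge0,\quad l\le p+1 .
$$

Suppose $I$ is a Weyl operator. Then Lemma \ref{ambient} and (T1) give a
non-zero $\Gamma$-map $S\M\otimes B^{\otimes t}\to U$. Since $t<n$, every
highest weight in a product of $t$ symmetric powers of $\T^*$ has first entry
$0$. Tensoring with $\T^*$ lowers this entry by at most one, and tensoring with
$\T$ does not lower it. So all highest weights of $S\M\otimes B^{\otimes t}$
have first entry at least $-t(p+1)$. This exceeds $t-j$, a contradiction.
\end{proof}

\section{Further observations and remarks}

\noindent{\bf Curved analogues and counting.}
Let $\mathcal R\subset\cc$ be the kernel of $\partial^*$, that is, the module of
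jets of linearised normal curvatures. It is a direct summand of $\cc$, with
projection $dA\mapsto d\nu_1A$.

\begin{corollary}
Suppose that $t>t_0$, or that $U$ is irreducible of level at least
$n+\min(t,n-1)$. Then every non-zero element of
$\Hom_P(S^t\mathcal R\otimes S^s\cs,U)$ is the leading term of a Weyl operator.
With $G_0$ the Levi factor of $P$, the dimension of this space is
$$
\sum_{i=0}^N(-1)^i\dim\Hom_{G_0}
(\Lambda^i\g_1\otimes S^t\mathcal R\otimes S^s\cs,U).
$$
\end{corollary}

\begin{proof}
Compose with the projection onto $\mathcal R$, and construct $I'$ as in the
proof of Theorem \ref{main}. For $i\ge1$, Proposition \ref{vanish} gives
$$
H^i(\hat P,L)=H^i(\M^\circ,Q)^\Gamma=H^{i+1}_Z(Q)^\Gamma=0 .
$$
The same vanishing holds for direct summands of $L$. So the dimension is the
Euler characteristic of the $G_0$-invariant cochains of $\g_1$.
\end{proof}

The case $t=0$ concerns invariant polynomial differential operators on the flat
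Grassmannian. If the target of such an operator has level at least $n$, the
operator has a curved analogue on all AG-structures.

\smallskip\noindent{\bf What remains open.}
We do not know whether the bound on the level in Theorem \ref{main}(ii) is
optimal, and we have not listed all the exceptional operators. Our operators are
defined on all AG-structures of a given type. Operators defined only on
torsion-free structures are not covered.

\appendix
\section{Normalisation of Cartan connections}

Let $\omega$ be a Cartan connection of type $(G,P)$ with curvature $\kappa$. It
is normal if $\partial^*\kappa=0$, where
$$
\partial^*(\eta_1\wedge\eta_2\otimes\xi)
=\eta_1\otimes[\eta_2,\xi]-\eta_2\otimes[\eta_1,\xi],\qquad\eta_i\in\g_1 .
$$
The form $\partial^*\kappa$ is horizontal, equivariant and
$\mathfrak p$-valued. So for any constant $c$, the substitution
\begin{equation}\label{step}
\omega\longmapsto\omega-c\,\partial^*\kappa
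\end{equation}
produces another Cartan connection. It is natural and fixes normal connections.

We use two standard facts \cite[Sections 3.1 and 3.3]{CS}, in which $\partial$
is the Lie algebra differential. First, adding to $\omega$ a form $\Psi$ of
homogeneity at least $l\ge1$ leaves $\kappa$ unchanged below homogeneity $l$,
and changes it by $\partial\Psi$ in homogeneity $l$. Second,
$\partial^*\partial$ is diagonalisable and invertible on the image of
$\partial^*$.

It follows that \eqref{step} multiplies the lowest homogeneous component of
$\partial^*\kappa$ by $1-c\,\partial^*\partial$. Letting $c$ run through the
reciprocals of the eigenvalues removes that component. Only the homogeneities
$1$ and $2$ occur, so two such passes give a normal connection. This defines
$\nu$. Each step has linearisation $A\mapsto A-c\,\partial^*dA$, which gives
\eqref{nu} and the properties stated after it.

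Finally, let $A$ be a small ambient form. By means of $\nabla X$, its curvature
is a function $W$ with values in $\Lambda^2\M^*\otimes\g$. For
$\eta_i\in\M^*=\Hom(\T,E)$, put
$$
\partial^*(\eta_1\wedge\eta_2\otimes\xi)
=\eta_1\otimes[X\eta_2,\xi]-\eta_2\otimes[X\eta_1,\xi].
$$
Using $\nabla X$ again, we read $\partial^*W$ as a $\g$-valued one-form. The
substitution $A\mapsto A-c\,\partial^*W$ is $\Gamma$-equivariant, and it agrees
with \eqref{step} on forms pulled back from $G/P$. Composing these
substitutions gives the extension of $\nu$ used in Lemma \ref{ambient}.

\end{document}
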